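\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bL}{\mathbf L}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\FO}{\mathrm{FO}}

\title[Approximation theorems for mappings]{A Short Proof of the Approximation Theorems for Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mapping is a structure with one unary function and some unary relations. Ne\v set\v ril and Ossona de Mendez proved that an atomless mapping modeling satisfying the finitary mass transport principle is a local limit of finite mappings, and that it is a first-order limit of finite mappings if it also has the finite model property. We derive both theorems from one short construction.

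The proof is self-contained. It uses an elementary quantifier elimination, a finite Borel partition, and a rational solution of a linear system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that an infinite structure carries a probability measure, so that each first-order formula holds with some probability. Are there finite structures in which these probabilities are almost the same? This is the \emph{approximation problem}, or \emph{inverse problem}, of the theory of structural limits \cite{CMUC}.

For graphs of bounded degree and local formulas, the question is the Aldous--Lyons problem \cite{AL}. Its answer is negative in general \cite{BCLV,BCV} and positive for trees \cite{Bowen,Elek,EL}. This note concerns \emph{mappings}, that is, structures with one unary function $f$ and at most countably many unary relations $M_i$. Here degrees may be infinite, and a set of positive measure may be sent to a single point. Moreover, sentences can detect a single element, so a first-order approximation cannot simply ignore a small set of defects.

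Hosseini, Ne\v set\v ril and Ossona de Mendez \cite{MapLim} showed that a first-order convergent sequence of finite mappings of growing size has as a limit an atomless modeling, which satisfies the finitary mass transport principle and has the finite model property. These terms have the following meaning.

\begin{enumerate}[(i)]
\item A \emph{modeling} $\bL$ is a structure on a standard Borel space $L$ with a Borel probability measure $\nu$, in which all definable subsets of powers of $L$ are Borel. It is \emph{atomless} if every point has measure zero.

\item For a formula $\phi(x_1,\dots,x_p)$, we write $\langle\phi,\bL\rangle$ for the $\nu^{\otimes p}$-measure of the set $\phi(\bL)$ of tuples satisfying $\phi$. Finite structures carry the uniform measure. We call $\bL$ the \emph{$\FO$-limit} of $(\bF_n)$ if $\langle\phi,\bF_n\rangle\to\langle\phi,\bL\rangle$ for every first-order formula $\phi$. We call it the \emph{$\FO^{\rm local}$-limit} if this holds for every \emph{local} formula, that is, every formula whose truth depends only on a neighborhood of fixed radius of its free variables.

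\item A mapping modeling satisfies the \emph{finitary mass transport principle} (FMTP) if, for all Borel sets $A,Y$ and all integers $m\ge1$,
\begin{align*}
(\forall y\in Y)\ |A\cap f^{-1}(y)|=m\quad&\Longrightarrow\quad \nu(A\cap f^{-1}(Y))=m\,\nu(Y),\\
(\forall y\in Y)\ |A\cap f^{-1}(y)|>m\quad&\Longrightarrow\quad \nu(A\cap f^{-1}(Y))\ge m\,\nu(Y).
\end{align*}
This is the definition in the introduction of \cite{NO}, except that we do not require the last inequality to be strict. See also Remark~\ref{rem:fmtp}.

\item $\bL$ has the \emph{finite model property} if each sentence true in $\bL$ is true in some finite structure.
\end{enumerate}

The converse statements are the two main theorems of Ne\v set\v ril and Ossona de Mendez \cite{NO}.

\begin{theorem}\label{thm:loc}
If a mapping modeling is atomless and satisfies the FMTP, then it is the $\FO^{\rm local}$-limit of a sequence of finite mappings.
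\end{theorem}

\begin{theorem}\label{thm:fo}
If a mapping modeling is atomless, satisfies the FMTP and has the finite model property, then it is the $\FO$-limit of a sequence of finite mappings.
\end{theorem}

The proof in \cite{NO}, the only one we know of, passes through three auxiliary modelings in successively larger signatures and returns by interpretations. It relies on the locality theorems of Gaifman and Hanf and on several Ehrenfeucht--Fra\"\i ss\'e games. For Theorem~\ref{thm:loc} it treats large and small connected components separately. Our proof uses none of these tools and never modifies $\bL$. For Theorem~\ref{thm:fo} it runs as follows:
\begin{enumerate}
\item eliminate quantifiers, so that only the forward orbits of the variables and the numbers of preimages of various kinds matter;
\item cut $L$ into finitely many Borel cells, each either a single point or rarely visited, and classify the elements by the cells that their first iterates visit;
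\item choose a finite sample in which every class has enough elements to supply the preimages that the sample requires;
\item attach many copies of the sample to a finite model, sending the surplus of each class to one element that already has many preimages in that class.
\end{enumerate}
Theorem~\ref{thm:loc} follows when the finite model in the last step is replaced by a finite piece of $\bL$.

Several ingredients are borrowed. Rational approximation of a linear system is Bowen's device \cite{Bowen}. Elek and Lippner \cite{EL} applied it to neighborhoods labeled by a Borel partition, and it also appears in \cite{NO}. From \cite{NO} we take the idea of attaching many copies of a finite structure to hubs in a finite model, and the product with a cyclic group that destroys short cycles. Quantifier elimination for one unary function is known (see Durand and Olive \cite{DO}), and the counting argument in our proof of it goes back to Behmann \cite{Behmann}.

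The main simplification is step (2). The cells already tell, up to a small error, when the orbits of two random elements meet. Hence we need no reduction to small components, and we need not spread the surplus of a class over many hubs.

\section{Preliminaries}

We use two facts from descriptive set theory \cite[Theorems 15.6 and 21.10]{Kechris}. Every standard Borel space is isomorphic to a Borel subset of $[0,1]$. Every analytic set (projection of a Borel set) is measurable for the completion of any finite Borel measure.

\subsection{Elimination of Quantifiers}

\begin{definition}
The \emph{backward formulas} are the formulas in one free variable built from $M_i(x)$ and $f^\ell(x)=x$ (where $\ell\ge0$) by Boolean operations and the operations
\[
\Diamond_m\psi(x):=\exists^{\ge m}y\,\bigl(f(y)=x\wedge\psi(y)\bigr)\qquad(m\ge1).
\]
A \emph{basic formula} has one of the following forms, where $\psi$ is backward and $a,b\ge 0$:
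\[
\text{(B1) }\ \psi(f^a(x_i)),\qquad
\text{(B2) }\ f^a(x_i)=f^b(x_j)\ \ (i\ne j),\qquad
\text{(B3) }\ \exists^{\ge m}x\,\psi(x).
\]
\end{definition}

\begin{lemma}\label{lem:qe}
Every first-order formula is equivalent, in all mappings, to a Boolean combination of basic formulas with no additional free variables.
\end{lemma}

\begin{proof}
Call such a combination \emph{simple}. The equality $f^a(x)=f^{a+\ell}(x)$ has the form (B1). Hence atomic formulas are simple, and substituting terms for variables preserves simplicity. It remains to eliminate $\exists y$ in front of a simple formula $\theta$. Say that $y$ is \emph{bare} in $\theta$ if every basic constituent involving $y$ is of the form $\psi(y)$ with $\psi$ backward, or $y=t$ with $t$ a term in another variable.

Suppose first that $y$ is bare, and let $z$ be a new variable. We claim that $\exists y\,\theta$ and $\exists y\,(f(y)=z\wedge\theta)$ are equivalent to simple formulas, the latter to one in which $z$ is bare. We may assume that $\theta$ is a conjunction of basic formulas and their negations, all involving $y$. If one conjunct is $y=t$, substitute $t$ for $y$. Otherwise $\theta$ can be written as $\psi(y)\wedge y\ne t_1\wedge\dots\wedge y\ne t_s$. Let $\alpha_m$ say that the terms $t_j$ satisfying $\psi(t_j)\wedge f(t_j)=z$ take exactly $m$ distinct values. Then $\alpha_m$ is simple, $z$ is bare in it, and
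\[
\exists y\,(f(y)=z\wedge\theta)\quad\iff\quad\bigvee_{m=0}^{s}\bigl(\alpha_m\wedge\Diamond_{m+1}\psi(z)\bigr).
\]
For $\exists y\,\theta$, omit the conditions $f(t_j)=z$ and replace $\Diamond_{m+1}\psi(z)$ by $\exists^{\ge m+1}x\,\psi(x)$. This proves the claim.

In general, by disjunctive normal form, we may assume that $\theta=\bigwedge_{a=0}^h\theta_a(f^a(y))$, where $y$ is bare in each simple formula $\theta_a(y)$. The claim settles the case $h=0$. For $h>0$, the formula $\exists y\,\theta$ is equivalent to
\[
\exists z\,\Bigl[\exists y\,\bigl(f(y)=z\wedge\theta_0(y)\bigr)\wedge\bigwedge_{a=1}^h\theta_a(f^{a-1}(z))\Bigr].
\]
By the claim, this has the same shape with $h-1$ in place of $h$, and we conclude by induction.
\end{proof}

\subsection{Mass Transport}

Let $\bL$ be a mapping modeling satisfying the FMTP, and let $k\ge1$. For a Borel set $A$ put
\[
d_A(y)=\min\bigl(k,\,|A\cap f^{-1}(y)|\bigr).
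\]
A \emph{hub} of $A$ is an element with more than $k$ preimages in $A$. The next lemma is our only use of the FMTP.

\begin{lemma}\label{lem:mtp}
The function $d_A$ is $\nu$-measurable, and $\int d_A\,{\rm d}\nu\le\nu(A)$, with equality if $A$ has no hub.
\end{lemma}

\begin{proof}
For $1\le m\le k$, let $Y_m$ be the set of elements with exactly $m$ preimages in $A$. Let $Y_{k+1}$ be the set of hubs. Having at least $m$ preimages in $A$ is an analytic condition. So $Y_m$ is measurable for the completion of $\nu+f_*\nu$, and contains a Borel set $Y_m'$ of the same measure. Up to a $\nu$-null set, $A$ is the disjoint union of the sets $A\cap f^{-1}(Y'_m)$. By the FMTP, their measures equal $m\,\nu(Y_m)$ for $m\le k$, and the last one is at least $k\,\nu(Y_{k+1})$. Summing gives the inequality. If there is no hub, the last set is empty and equality holds.
\end{proof}

\begin{remark}\label{rem:fmtp}
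The FMTP is restated in \cite{NO} as follows: the elements with infinitely many preimages form a null set, and $\nu(A\cap f^{-1}(Y))=\int_Y|A\cap f^{-1}(y)|\,{\rm d}\nu(y)$ whenever $Y$ avoids this set. Read literally, this is weaker than (iii), and both theorems would be false with it as the hypothesis.

Indeed, let $L=[0,1]\times\{0,1,2,\dots\}$ and $f(t,i)=(t,0)$, and let $\nu$ be Lebesgue measure on $M=[0,1]\times\{1\}$. This is an atomless modeling (by Lemma~\ref{lem:qe}) that satisfies the restated condition. Replacing both factors by large finite sets shows that it has the finite model property. The local formula ``$f(x)\notin M$, and $x$ is the unique preimage of $f(x)$ in $M$'' has probability $1$ in $\bL$, but at most $1/2$ in every finite mapping. So the theorems have to be understood with definition (iii).
\end{remark}

\section{First-Order Approximation}\label{sec:fo}

In this section we prove Theorem~\ref{thm:fo}. Let $\bL$ be atomless and satisfy the FMTP. The finite model property will be used only in Section~\ref{sec:end}. Fix $\epsilon>0$ and a finite set $\Phi$ of formulas with free variables among $x_1,\dots,x_p$, where $p\ge1$. As there are countably many formulas, it suffices to find a finite mapping $\bF$ with
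\begin{equation}\label{eq:goal}
|\langle\phi,\bF\rangle-\langle\phi,\bL\rangle|\le\epsilon\qquad\text{for all }\phi\in\Phi.
\end{equation}

Express the members of $\Phi$ as in Lemma~\ref{lem:qe}, and call the basic formulas that occur \emph{relevant}. Let $k\ge1$ bound all the integers $a,b,\ell,m$ appearing in them. Let $\Psi$ be the finite set consisting of their backward formulas, all backward formulas from which these are built, and the formulas $f^\ell(x)=x$ for $1\le\ell\le k$. The \emph{type} of an element of a mapping is the set of formulas in $\Psi$ that it satisfies. A cycle of a mapping is \emph{short} if its length is at most $k$. Finally, put
\[
\delta=\frac{\epsilon}{2p+p^2(k+1)^2}.
\]

\subsection{From $\bL$ to a partition: Cells and classes}

View $L$ as a Borel subset of $[0,1]$. Cutting at quantiles of the finite measure $\sum_{a=0}^k(f^a)_*\nu$, split $[0,1]$ into finitely many points and finitely many intervals, each interval having measure at most $\delta$. Refine the induced partition of $L$ according to types, and according to whether or not an element is the least element of a short cycle. We obtain a finite Borel partition of $L$ into \emph{cells} such that:
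\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} all elements of a cell have the same type;
\item\label{C2} each cell $C$ is a singleton or satisfies $\nu(f^{-a}(C))\le\delta$ for all $0\le a\le k$;
\item\label{C3} the least element of a short cycle shares its cell with no other element of that cycle.
\end{enumerate}

Write $x\sim_j y$ if $f^a(x)$ and $f^a(y)$ lie in the same cell for every $0\le a\le j$. For $j\geq 1$, the relation $x\sim_jy$ implies $f(x)\sim_{j-1}f(y)$. A \emph{class} is an equivalence class of $\sim_k$. There are finitely many classes, and they are Borel. For each class $A$ that has a hub, choose one and call it $h_A$. Let $H$ be the set of chosen hubs.

Let $Z$ be the union of the short cycles of $\bL$. By \ref{C1}, $Z$ is a union of classes, and the elements of a class $A\subseteq Z$ have a common period $\ell\le k$. By periodicity, two elements of $Z$ are in the same class exactly when their \emph{entire} forward orbits visit the same cells in the same order. Therefore $f$ maps $A$ bijectively onto a class $f(A)\subseteq Z$. We have $f^\ell(A)=A$, and by \ref{C3} the classes $A,f(A),\dots,f^{\ell-1}(A)$ are distinct.

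\subsection{From the partition to $S$: A finite sample}

\begin{lemma}\label{lem:sample}
There are a nonempty finite set $S$ and a labeling $\pi:S\to L$ such that the sets $S_A=\pi^{-1}(A)$, where $A$ ranges over the classes, satisfy:
\begin{enumerate}[label={\rm(S\arabic*)}]
\item\label{S1} $S_A=\emptyset$ if $\nu(A)=0$, and $\sum_A\bigl|\,|S_A|/|S|-\nu(A)\bigr|\le\delta$;
\item\label{S2} $\sum_{s\in S}d_A(\pi(s))\le|S_A|$, with equality if $A$ has no hub.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the classes further according to the values of all the functions $d_A$. Choose one representative $y_i$ in each of the finitely many parts of positive measure, and let $w_i$ be the measure of that part. By Lemma~\ref{lem:mtp},
\[
\sum_iw_i=1\qquad\text{and}\qquad\sum_iw_i\,d_A(y_i)\le\sum_{i:\,y_i\in A}w_i\quad\text{for every class }A,
\]
with equality if $A$ has no hub. The relations that hold with equality form a linear system with integer coefficients, so its rational solutions are dense among its real solutions. A rational solution $w'$ close enough to $w$ is positive, keeps the strict inequalities, and satisfies $\sum_i|w_i'-w_i|\le\delta$. Take a common denominator $q$ of the $w_i'$, and let $S$ have $qw'_i$ elements labeled $y_i$ for each $i$.
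\end{proof}

We take $S$ disjoint from $L$, and extend $\pi$ by the identity on $L$.

\begin{lemma}\label{lem:g}
There is a function $g:S\to S\cup H$ such that:
\begin{enumerate}[label={\rm(G\arabic*)}]
\item\label{G1} each $s\in S$ has exactly $d_A(\pi(s))$ preimages in $S_A$, for every class $A$;
\item\label{G2} if $s\in S_A$, then $g(s)\in S$ or $g(s)=h_A$, and in both cases $\pi(g(s))\in f(A)$;
\item\label{G3} $g$ permutes $S_Z=\{s\in S:\pi(s)\in Z\}$, and each $s\in S_Z$ has the same period under $g$ as $\pi(s)$ has under $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a class $A$. By \ref{S2}, we can assign to the elements $s\in S$ pairwise disjoint subsets of $S_A$ of sizes $d_A(\pi(s))$. Let $g$ send each subset to its element $s$. If part of $S_A$ is left over, then $A$ has a hub, and we send that part to $h_A$. This gives \ref{G1}. It also gives \ref{G2}, since $d_A(y)>0$ implies $y\in f(A)$.

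If $A\subseteq Z$, then $A$ has no hub and $d_A$ is the indicator function of the class $f(A)$. So $g$ restricts to a bijection $S_A\to S_{f(A)}$, and any such bijection may be used. For each cycle of classes $A,f(A),\dots,f^{\ell-1}(A)$, choose the last of the $\ell$ bijections so that their composition is the identity. As these $\ell$ classes are distinct, \ref{G3} follows.
\end{proof}

\subsection{From $S$ to $\bF$: Attaching copies to a frame}

Consider the finite set
\[
X=\{f^a(h):h\in H,\ 0\le a\le k\}.
\]

\begin{definition}
A \emph{frame} is a finite mapping $\bE$ whose domain $E$ contains $X$, such that every $x\in X$ has the same type in $\bE$ as in $\bL$, and $f_{\bE}(x)=f(x)$ whenever both $x$ and $f(x)$ lie in $X$.
\end{definition}

Suppose that a frame $\bE$ is given. Choose an integer $n>k$ with $|E|\le\delta n$, and let $N=S\times\mathbb Z/n\mathbb Z$. The mapping $\bF$ has as its domain the disjoint union of $E$ and $N$, and it coincides with $\bE$ on $E$. An element $(s,i)\in N$ receives the label $\pi(s,i)=\pi(s)$, belongs to the same unary relations as its label, and has image
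\[
f_{\bF}(s,i)=
\begin{cases}
(g(s),i)&\text{if }s\in S_Z,\\
(g(s),i+1)&\text{if }s\notin S_Z\text{ and }g(s)\in S,\\
g(s)&\text{if }g(s)\in H.
\end{cases}
\]
The labeling $\pi$ is now defined on the subset $N\cup X$ of $F$, and it is the identity on $X$.

\begin{lemma}\label{lem:types}
Each element of $E$ has the same type in $\bF$ as in $\bE$. Each $v\in N\cup X$ has the same type in $\bF$ as $\pi(v)$ has in $\bL$.
\end{lemma}

\begin{proof}
For elements of $X$, the second assertion follows from the first. We treat $E$ and $N$ together, by induction on $\psi\in\Psi$. Unary relations and Boolean operations are immediate.

Let $\psi$ be $f^\ell(x)=x$, with $1\le\ell\le k$. The sets $E$ and $S_Z\times\mathbb Z/n\mathbb Z$ are closed under $f_{\bF}$. On them the assertion holds by construction and by \ref{G3}. Along a cycle avoiding both sets, the second coordinate increases by one at each step, so the length is at least $n>k$. Thus $\psi$ fails at all remaining elements, as it does at their labels, which are outside $Z$.

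Let $\psi=\Diamond_m\chi$, with $m\le k$. By \ref{C1}, $\chi(\bL)$ is a union of classes. All preimages of an element $v\in N$ lie in $N$. By \ref{G1} and induction, the number of them satisfying $\chi$ is
\[
\sum_{A\subseteq\chi(\bL)}d_A(\pi(v)).
\]
Since $m\le k$, this sum is at least $m$ exactly when $\pi(v)$ has at least $m$ preimages in $\chi(\bL)$.

Now let $e\in E$. By induction, its preimages in $E$ satisfy $\chi$ in $\bF$ exactly when they do in $\bE$. So the truth value of $\psi(e)$ can change only from false to true, and only if $e$ has a preimage in $N$ satisfying $\chi$. But then $e=h_A$ for a class $A\subseteq\chi(\bL)$. This hub satisfies $\psi$ in $\bL$, and hence already in the frame $\bE$.
\end{proof}

\begin{lemma}\label{lem:orbit}
For $v\in N$ and $0\le a\le k$, we have $f_{\bF}^a(v)\in N\cup X$ and
\[
\pi(f_{\bF}^a(v))\sim_{k-a}f^a(\pi(v)).
\]
\end{lemma}

\begin{proof}
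The orbit of $v$ can leave $N$ only through $H$, after which it follows $f$ inside $X$ for at least $k$ steps. This proves the first assertion. The second is trivial for $a=0$. Suppose that it holds for some $a<k$, and let $w=f_{\bF}^a(v)$. Then $\pi(f_{\bF}(w))\sim_{k-1}f(\pi(w))$: for $w\in N$ this follows from \ref{G2}, and for $w\in X$ the two sides are equal. By induction, $f(\pi(w))\sim_{k-a-1}f^{a+1}(\pi(v))$, and the assertion for $a+1$ follows.
\end{proof}

\subsection{Comparing $\bF$ with $\bL$}\label{sec:end}

\begin{lemma}\label{lem:couple}
There is a coupling of a $\nu^{\otimes p}$-random tuple $\bar u\in L^p$ and a uniformly random tuple $\bar v\in F^p$ such that, with probability at least $1-\epsilon$, the tuples $\bar u$ in $\bL$ and $\bar v$ in $\bF$ satisfy the same relevant formulas of the forms {\rm(B1)} and {\rm(B2)}.
\end{lemma}

\begin{proof}
By \ref{S1} and $|E|\le\delta|F|$, we can couple a $\nu$-random $u\in L$ with a uniform $v\in F$ so that, with probability at least $1-2\delta$, we have $v\in N$ and $\pi(v)\sim_ku$. Take $p$ independent copies $(u_i,v_i)$. For fixed $i\ne j$ and $a,b\le k$, the probability that $f^a(u_i)$ and $f^b(u_j)$ lie in a common non-singleton cell is, by \ref{C2},
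\[
\sum_{|C|>1}\nu(f^{-a}(C))\,\nu(f^{-b}(C))\le\delta.
\]
Hence, with probability at least $1-2p\delta-p^2(k+1)^2\delta=1-\epsilon$, none of these events occurs, and $v_i\in N$ and $\pi(v_i)\sim_ku_i$ for all $i$. Assume that this is the case.

By Lemma~\ref{lem:orbit}, for $a\le k$ the label of $f_{\bF}^a(v_i)$ lies in the cell of $f^a(u_i)$. Together with Lemma~\ref{lem:types} and \ref{C1}, this settles (B1).

Consider a relevant formula $f^a(x_i)=f^b(x_j)$ with $i\ne j$. If $f^a(u_i)$ and $f^b(u_j)$ lie in different cells, then $f_{\bF}^a(v_i)$ and $f_{\bF}^b(v_j)$ have different labels, and the formula fails for both tuples. Otherwise the common cell is a singleton $\{c\}$. Then the formula holds for $\bar u$, and both $f_{\bF}^a(v_i)$ and $f_{\bF}^b(v_j)$ have label $c$. As $\nu$ is atomless, $\{c\}$ is a class of measure zero, so by \ref{S1} no element of $N$ has label $c$. Thus both elements are equal to $c\in X$, and the formula holds for $\bar v$.
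\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
A single sentence true in $\bL$ asserts the existence of $|X|$ distinct elements with the types of the elements of $X$ and the same relations $f(x)=y$ among them. Add to it each relevant sentence (B3) or its negation, whichever holds in $\bL$. A finite model of this conjunction is, after renaming its elements, a frame $\bE$ that agrees with $\bL$ on the relevant sentences. Build $\bF$ from this frame.

Let $\exists^{\ge m}x\,\psi(x)$ be relevant. By Lemma~\ref{lem:types}, $\psi(\bF)\cap E=\psi(\bE)$. If no element of $N$ satisfies $\psi$, the sentence therefore has the same truth value in $\bF$, $\bE$ and $\bL$. If some $v\in N$ satisfies $\psi$, then $\psi(\bL)$ contains the class of $\pi(v)$. This class has positive measure by \ref{S1}, so it is infinite. The sentence then holds in $\bL$, hence in $\bE$, hence in $\bF$.

Thus, with probability at least $1-\epsilon$, the tuples of Lemma~\ref{lem:couple} agree on all relevant formulas, and so on all of $\Phi$. This proves \eqref{eq:goal}.
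\end{proof}

\section{Local Approximation}

We keep the notation of Section~\ref{sec:fo}. For Theorem~\ref{thm:loc} we need only find a frame without using the finite model property, and show that the sentences (B3) can be ignored.

\begin{lemma}\label{lem:frame}
A frame always exists.
\end{lemma}

\begin{proof}
For $y\in L$, choose a finite set $K(y)\subseteq f^{-1}(y)$ containing $k$ preimages of each type, or all preimages of that type if there are fewer than $k$. Let $W_0$ consist of $X$ and the short cycles that meet $X$, and put
\[
W_{j+1}=W_j\cup\bigcup_{y\in W_j}K(y).
\]
Let $r$ be the largest nesting depth of the operations $\Diamond_m$ in $\Psi$. Define $\bE$ as the restriction of $\bL$ to $W_r$ together with a new fixed point, to which we send every element whose image is outside $W_r$.

We show by induction on $j\le r$ that the formulas of $\Psi$ of depth at most $j$ have the same truth values in $\bE$ and $\bL$ on $W_{r-j}$. Every element of $W_r$ has an iterate in $W_0$. So a short cycle that meets $W_r$ meets $W_0$, and hence lies in $W_0$. This gives the case $j=0$.

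Now let $j\geq1$ and $y\in W_{r-j}$. Every $z\in W_r\setminus W_0$ belongs to $K(f(z))$. Hence
\[
K(y)\subseteq f_{\bE}^{-1}(y)\subseteq f^{-1}(y)\cap W_{r-j+1}.
\]
Consider $\Diamond_m\chi\in\Psi$ of depth at most $j$. By induction, $\chi$ has the same truth values in $\bE$ and $\bL$ on $f_{\bE}^{-1}(y)$. Since $m\le k$, the choice of $K(y)$ shows that the same is true of $\Diamond_m\chi$ at $y$. Boolean operations are immediate. The case $j=r$ shows that $\bE$ is a frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $\Phi$ consist of local formulas, and build $\bF$ from the frame of Lemma~\ref{lem:frame}. Let $\mathbf D$ be the disjoint union of $\bF$ and $\bL$. Passing from $\bF$ or $\bL$ to $\mathbf D$ does not change the truth values of local formulas, nor those of the formulas (B1) and (B2). Hence, with probability at least $1-\epsilon$, the tuples $\bar u$ and $\bar v$ of Lemma~\ref{lem:couple} agree in $\mathbf D$ on the relevant formulas (B1) and (B2). They also agree on the sentences (B3), as they now lie in the same structure. For every $\phi\in\Phi$ we then have
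\[
\bL\models\phi(\bar u)\iff\mathbf D\models\phi(\bar u)\iff\mathbf D\models\phi(\bar v)\iff\bF\models\phi(\bar v).
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Concluding Remarks}

The finite model property is applied once, to a sentence about the hubs and their first $k$ iterates. The cells are not definable in general, but they never have to be transferred to the finite model. The orbits of the sample see the frame only through $X$, whose elements serve as their own labels.

For the same reason, the argument uses the FMTP for Borel sets that need not be definable, as the hypotheses of Theorems~\ref{thm:loc} and~\ref{thm:fo} allow. We make no claim about the variant proposed at the end of \cite{NO}, in which only the satisfaction probabilities are given and no modeling is available.

\end{document}
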